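\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{$L^2$-index formula for proper group actions of finite covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^2$-index formula for invariant Dirac type operators on a complete manifold of even dimension $n\ge4$, on which a unimodular group acts properly with a quotient of finite volume. The manifold is only assumed to satisfy a Sobolev inequality, and the curvature to be in $L^{n/2}$ of the quotient. The exponent $n/2$ is optimal, and neither the Sobolev inequality nor the finiteness of the volume can be omitted.
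\end{abstract}

\maketitle

{\em Mathematics Subject Classification (2020):} 58J20, 58J22, 58J35, 53C21

\tableofcontents

\section{Introduction.}

\subsection{Main result.}

Let $(X,\g)$ be a connected complete Riemannian manifold of even dimension $n\ge4$, with a proper isometric action of a unimodular locally compact group $G$. We allow $X/G$ to be noncompact. Let $V$ be a graded equivariant Clifford module with an invariant Clifford connection, let $F$ be its twisting curvature, and let
$$D=\begin{pmatrix}0&D_0^*\\ D_0&0\end{pmatrix}$$
be its Dirac operator on $L^2(X,V)$. Choose a cutoff function $c\ge0$, so that $\int_Gc(g^{-1}x)\dif g=1$ for every $x$. For invariant $f$ we write $\int_{X/G}f=\int_Xcf\dif\vol$. We make two assumptions:
\begin{gather}
\|f\|_{2n/(n-2)}^2\le A\big(\|\nabla f\|_2^2+\|f\|_2^2\big)\quad\text{for all }f\in C_c^\infty(X),\tag{S}\label{S}\\
E:=\int_{X/G}\E<\infty,\qquad\text{where }\E=1+|\Rm|^{n/2}+|F|^{n/2}.\tag{E}\label{E}
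\end{gather}

\begin{theorem}\label{main}
Assume \eqref{S} and \eqref{E}. Then $\dim_G\Ker D\le CE$, with $C$ depending only on $n$, $A$ and the rank of $V$. The $L^2$-index $\ind D=\dim_G\Ker D_0-\dim_G\Ker D_0^*$ is given by
\begin{equation}\label{formula}
\ind D=\int_Xc\,\hat A(X)\ch(V/S).
\end{equation}
Moreover, the pointwise supertrace of $e^{-tD^2}$ converges in $L^1(X/G)$, as $t\to0$, to the top degree part of $\hat A(X)\ch(V/S)$.
\end{theorem}

\subsection{Remarks on the result.}

If $X/G$ is compact, \eqref{S} and \eqref{E} hold automatically. Formula \eqref{formula} is then due to H.~Wang \cite{W}, following Atiyah \cite{At} and Connes and Moscovici \cite{CM}. Wang deduces from it the formula for all invariant elliptic pseudo-differential operators, by passing to a Dirac operator on a sphere bundle. The problem of noncompact quotients is raised in \cite[Section 1.2]{W}. The extensions to higher indices \cite{PPT} and to manifolds with boundary \cite{HWW} keep the quotient compact.

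The closest earlier result is that of Cheeger and Gromov \cite{CG1,CG2}. They proved the $L^2$ Gauss--Bonnet and signature theorems for normal coverings of finite volume manifolds, when the covering has bounded sectional curvature and positive injectivity radius. In \cite[\S5]{CG2} they also allow certain conformal changes of such metrics. Theorem \ref{main} replaces bounded curvature by the integral bound that makes the characteristic forms integrable, and the injectivity radius by a Sobolev constant. No upper bound on volumes of balls is assumed, and the integrals of the curvature over unit balls of $X$ need not be uniformly bounded. In dimension four we obtain the Gauss--Bonnet and signature formulas for all noncollapsed manifolds with bounded Ricci curvature and finite covolume (Corollary \ref{GB}).

Other index theorems for noncompact quotients assume a special structure of the ends or invertibility at infinity, and contain a contribution from infinity \cite{St,BBC,Va,Be}. There is no such term in \eqref{formula}. Proposition \ref{sharp} shows that the theorem fails for every exponent below $n/2$, fails without \eqref{S}, and fails without finite volume. We do not treat $n=2$, nor operators that are not of Dirac type when $X/G$ is noncompact.

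\subsection{Idea of the proof.}

Section \ref{trace} proves the McKean--Singer formula by means of a Cwikel--Lieb--Rozenblum inequality for the $G$-dimension. The argument is that of Rumin \cite{Ru} and Frank \cite{Fr}. The problem is then to let $t\to0$ under the integral over $X/G$, although the heat expansion is not uniform.

Let $\rho(x)$ be the radius at which the integral of $\E$ over a ball about $x$ reaches a small fixed value. Where $\rho\gg\sqrt t$, we bound the supertrace by a local integral of $\E$ (Section \ref{local}). This is a quantitative form of Getzler's count of Clifford degrees \cite{Ge}, carried out with commutators. It uses almost parallel vector fields, in the role of Uhlenbeck's gauge \cite{Uh}. To construct them we use the local Ricci flow from the preprints of Lee and Lee \cite{LL} and Huang and Peng \cite{HP}, quoted as Theorem \ref{RF}.

Where $\rho\lesssim\sqrt t$ we use no cancellation, and must show that this set has volume $o(t^{n/2})$. A covering argument does not suffice, since $X$ is not known to be doubling there. In Section \ref{bad} we use an approximate Bishop--Gromov inequality instead. Its errors do not accumulate along long necks, because cross sections of necks are close to spherical space forms, as in \cite{AC}, and these have discrete volumes.

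\section{Preliminaries.}

Constants $C$ depend only on $n$, $A$ and the rank of $V$, unless we say otherwise. An invariant set is \emph{cocompact} if its image in $X/G$ is relatively compact. We write $Y_s$ for the open $s$-neighborhood of $Y$, and $\vol_GY=\int_{Y/G}1$. The notation $\int_{X/G}$ is also used with other invariant measures $\nu$.

Unimodularity enters through the mass transport principle (compare \cite{BLPS}). If $T(x,y)$ is diagonally invariant, and nonnegative or absolutely integrable, then
\begin{equation}\label{MT}
\int_{X/G}\int_XT(x,y)\dif\nu(y)\dif\nu(x)=\int_{X/G}\int_XT(x,y)\dif\nu(x)\dif\nu(y).
\end{equation}
To see this, insert $1=\int_Gc(g^{-1}y)\dif g$ on the left, translate $(x,y)$ by $g$, and use $\int_Gc(gx)\dif g=1$.

The Lichnerowicz formula reads $D^2=\nabla^*\nabla+W$, where $W$ has Clifford degree at most $2$ and $|W|\le C(|\Rm|+|F|)$. Let $k_t(x)$ be the kernel of $e^{-tD^2}$ at $(x,x)$. By the local index theorem \cite[Chapter 4]{BGV}, $\str k_t$ converges locally uniformly to the top degree part of $\hat A(X)\ch(V/S)$. We regard this limit as a density; it is bounded by $C\E$.

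Inequality \eqref{S} gives $\vol B(x,s)\ge\kappa s^n$ for $s\le1$, with $\kappa=\kappa(n,A)$. It also gives the following smoothing theorem.

\begin{theorem}[\cite{LL,HP}]\label{RF}
There are positive constants $a,T,\Lambda,\vartheta,\eta_0$, with $a<1/2$ and depending only on $n$ and $A$, with the following property. Suppose $s\le1$ and $\|\Rm\|_{L^{n/2}(B(x,s))}\le\eta$, where $0<\eta\le\eta_0$. Then $\vol B(x,s')\le Cs'^n$ for $s'\le s$. After rescaling to $s=1$, there is a Ricci flow $\g(t)$, $0\le t\le T$, starting at $\g$ on a neighborhood of the closure of $B=B(x,a)$, such that on $B$
$$|\Rm_t|\le\Lambda\Big(\frac\eta t+t\Big),\quad \mathrm{inj}_t\ge\sqrt{t/\Lambda},\quad\|\Rm_t\|_{L^{n/2}(B,\g(t))}\le\Lambda,\quad|d_t-d|\le\Lambda t^\vartheta.$$
\end{theorem}

The volume bound is \cite[Theorem 1.1]{HP}. The flow and the second and third estimates are \cite[Theorem 1.1]{LL}, in the form \cite[Corollary 1.2]{HP}, applied with $\bar r=30$ after a fixed rescaling. The first estimate is \cite[Lemma 3.2]{HP} with $m=1$. The last is \cite[Lemma 3.1]{HP} together with the shrinking balls lemma \cite[Corollary 3.3]{ST}.

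\begin{lemma}\label{chart}
There is $a_1>0$, and for each $q\ge1$ there is $\eta_q>0$, such that the following holds in Theorem \ref{RF} when $\eta\le\eta_q$. There is a diffeomorphism $u$ from a set $U$, with $B(x,a_1/2)\subset U\subset B$, onto the closed Euclidean ball of radius $a_1$. It changes distances by $o(1)$ as $\eta\to0$, and $K=\max(\|\mathrm du\|,\|\mathrm du^{-1}\|)$ satisfies
$$\int_U(K^q-1)\dif\vol\le C_q\eta^{1/2}.$$
\end{lemma}

\begin{proof}
Decrease $T$ so that $\Lambda T^\vartheta<a/10$, and put $\tau=\eta^{1/2}$. Since $\int_\tau^T|\Rm_t|\dif t\le C$, the metrics $\g(\tau)$ and $\g(T)$ are uniformly equivalent on $B$. So the $\g(\tau)$-ball of radius $a/2$ about $x$ has volume bounded below. Its curvature is at most $2\Lambda\tau$, so the injectivity radius of $\g(\tau)$ at $x$ is bounded below \cite{CGT}. Let $u$ be normal coordinates for $\g(\tau)$ on a ball of fixed small radius $a_1$. The claims about $U$ and about distances follow. Moreover
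$$K(y)\le(1+C\tau)e^{\lambda(y,\tau)},\qquad\lambda(y,t)=\int_0^t|\Ric_{t'}|(y)\dif t'.$$
Let $t_1(y)$ be the first time at which $\lambda(y,\cdot)=1$. Before that time the volume forms at $y$ are comparable. H\"older's inequality therefore gives $\int_U\min(\lambda(\cdot,t),1)\le Ct$, and so $\vol\{t_1\le t\}\le Ct$. For $t\le\tau$ we have $|\Ric_t|\le C\eta/t$. Hence $\lambda(y,\tau)\le1+C\eta\log(\tau/t_1)$ when $t_1<\tau$, and
$$\vol\{\lambda(\cdot,\tau)>1+z\}\le C\tau e^{-z/(C\eta)}\qquad(z\ge0).$$
These bounds give the estimate for $K$ when $\eta$ is small in terms of $q$.
\end{proof}

Fix $q=q(n)$ large enough for Lemma \ref{frame}, and a small $\varepsilon>0$ with $\varepsilon<\kappa$, $\varepsilon^{2/n}\le\eta_q$ and $A\varepsilon^{2/n}\le1/2$. Section \ref{local} requires $\varepsilon$ to be small in terms of $n$, $A$ and the rank of $V$. Define $\rho(x)\in(0,1]$ by
$$\int_{B(x,\rho(x))}\E=\varepsilon.$$
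The function $\rho$ is invariant and $1$-Lipschitz. For $s\le\rho(x)$ we have $\vol B(x,s)\asymp s^n$. Since $\vol B(x,\rho(x))\le\varepsilon$, functions supported in this ball satisfy the scale invariant inequality
\begin{equation}\label{S0}
\|f\|_{2n/(n-2)}^2\le2A\|\nabla f\|_2^2.
\end{equation}

\section{The $G$-trace and the $L^2$-index.}\label{trace}

\subsection{The $G$-trace.}

For a bounded invariant operator $S$ on $L^2(X,V)$ and an orthonormal basis $(u_j)$, put $|S|_x^2=\sum_j|Su_j(x)|^2$. As in \cite{W}, define
$$\tr_G(SS^*)=\|c^{1/2}S\|_{HS}^2=\int_{X/G}|S|_x^2.$$
This is a faithful normal weight on the von Neumann algebra of invariant operators. It is a trace, since invariance and unimodularity give
$$\|c^{1/2}S\|_{HS}^2=\int_G\|c^{1/2}S(gc)^{1/2}\|_{HS}^2\dif g=\int_G\|(g^{-1}c)^{1/2}Sc^{1/2}\|_{HS}^2\dif g=\|Sc^{1/2}\|_{HS}^2.$$
The $G$-dimension of a closed invariant subspace is the trace of its projection.

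Let $\mathcal L=\nabla^*\nabla+1$ and $P_\mu=1_{[0,\mu]}(\mathcal L)$. By \eqref{S} and Kato's inequality, the kernel of $e^{-t\mathcal L}$ is bounded by $Ct^{-n/2}$ for all $t>0$ \cite[Theorem 2.4.2]{Da}. Hence $|P_\mu|_x^2\le C\mu^{n/2}$, and a dyadic summation gives
\begin{equation}\label{dens}
|P_\mu\mathcal L^{-1/2}|_x^2\le C\mu^{n/2-1}.
\end{equation}
In particular $\tr_GP_\mu<\infty$, so $\tr_G$ is semifinite.

\begin{proposition}\label{CLR}
Let $\Omega$ be open and cocompact, and let $H_\Omega$ be the Dirichlet realization of $D^2$ on $\Omega$. Then
$$\tr_G1_{[0,\lambda]}(H_\Omega)\le C\int_{\Omega/G}(\lambda^{n/2}+\E).$$
For any relatively compact open $\Omega$, the same holds with the ordinary trace and integral.
\end{proposition}

\begin{proof}
Put $w=(\lambda+1+|W|)1_\Omega$, a bounded function. On the spectral subspace $\mathcal V$ in question, $\|u\|^2\le\|\mathcal L^{1/2}u\|^2\le\int w|u|^2$. So $\mathcal L^{1/2}\mathcal V$ is closed and has the same $G$-dimension as $\mathcal V$. Let $\Pi$ be an invariant projection onto a subspace of $\mathcal L^{1/2}\mathcal V$, with finite trace $N$, and put $S=\mathcal L^{-1/2}\Pi$. By \eqref{dens},
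\begin{align*}
N&=\int_0^\infty\tr_G\big(S^*(1-P_\mu)S\big)\dif\mu\\
&\ge\int_{X/G}\int_0^\infty\big(|S|_x-C\mu^{(n-2)/4}\big)_+^2\dif\mu\ge C^{-1}\int_{X/G}|S|_x^{2n/(n-2)}.
\end{align*}
Also $\Pi\le S^*wS$, so
$$N\le\int_{X/G}w|S|_x^2\le\Big(\int_{X/G}w^{n/2}\Big)^{2/n}(CN)^{1-2/n}.$$
Thus $N\le C\int_{X/G}w^{n/2}$, and semifiniteness finishes the proof. The second statement has the same proof with the trivial group.
\end{proof}

\subsection{The McKean--Singer formula.}

Call $\varphi$ \emph{admissible} if it is real and even and $\hat\varphi$ is smooth and supported in $[-1,1]$. Let $\|\varphi\|$ be the $C^N$ norm of $\hat\varphi$, for a large fixed $N=N(n)$. Let $k_{\varphi,s}(x)$ be the kernel of $\varphi(sD)$ at $(x,x)$. By finite propagation speed \cite{CGT}, it equals the diagonal kernel of $\varphi(s\sqrt{H_\Omega})$ whenever $d(x,X\setminus\Omega)>s$.

For every invariant Borel set $Y$ and every $s>0$,
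\begin{equation}\label{crude}
\int_{Y/G}|k_{\varphi,s}|\le C\|\varphi\|\int_{Y_{2s}/G}(s^{-n}+\E).
\end{equation}
Indeed, by monotone convergence we may take $Y$ cocompact. With $\Omega=Y_{2s}$, the left side is at most $C\tr_G|\varphi|(s\sqrt{H_\Omega})$. Now apply Proposition \ref{CLR} on dyadic intervals.

A dyadic partition of the Fourier transform of the Gaussian gives admissible $\varphi_j$ with $e^{-\lambda^2}=\sum_{j\ge0}\varphi_j(2^j\lambda)$ and $\sum\|\varphi_j\|<\infty$. The series converges in the Schwartz space, so
\begin{equation}\label{dyadic}
k_{s^2}=\sum_{j\ge0}k_{\varphi_j,2^js}.
\end{equation}

\begin{corollary}\label{MS}
We have $\dim_G\Ker D\le CE$, and $\ind D=\int_{X/G}\str k_t$ for every $t>0$.
\end{corollary}

\begin{proof}
By \eqref{crude} and \eqref{dyadic}, $\tr_Ge^{-tD^2}\le C(1+t^{-n/2})E$. Taking $t=1$ gives the first claim. The partial isometry in the polar decomposition of $D_0$ is invariant, and it intertwines $D_0^*D_0$ and $D_0D_0^*$ off their kernels. So the nonzero spectrum cancels in the supertrace.
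\end{proof}

\section{The set where the curvature concentrates.}\label{bad}

In this section constants may depend on $X$ and $V$. Our aim is the following estimate.

\begin{proposition}\label{volume}
For all $s>0$,
$$\vol_G\{\rho<s\}\le Cs^n\int_{X/G}\min(1,s/\rho)\,\E.$$
\end{proposition}

\subsection{A conformal metric and its limits.}

Let $Z$ be the closed set of points $z$ such that $\rho\ge\rho(z)/2$ on $B(z,\rho(z))$, and put
$$r(x)=\min_{z\in Z}\big(d(x,z)+\rho(z)\big).$$
Then $\rho\le r\le3\rho$. The lower bound holds because $\rho$ is $1$-Lipschitz. For the upper bound, a point outside $Z$ can be moved by less than $\rho$ so as to halve $\rho$. Starting from $x$, this process stays in $B(x,2\rho(x))$, where $\rho$ is bounded below, so it ends in $Z$.

The function $r$ is invariant and $1$-Lipschitz. From each $x\notin Z$ there is a geodesic to $Z$ along which $r$ decreases at unit speed. In particular $|\nabla r|=1$ almost everywhere off $Z$.

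Put $\hat\g=r^{-2}\g$ and $b=\log r$. Let $\hat d$, $\hat B$, $\hat\nabla$ and $\nu=r^{-n}\vol$ be the distance, balls, gradient and measure of the complete metric $\hat\g$. \emph{For the rest of this section, metric notions refer to $\hat d$ unless $\g$ or $d$ is named.} Balls of radius $R\le1/10$ have measure $\asymp R^n$. Hence, for each fixed $R$, the measure of $\hat B(x,R)$ is bounded above and below uniformly in $x$. For Lipschitz $f$ of compact support define
$$J(f)=\int_X\langle\hat\nabla b,\hat\nabla f\rangle_{\hat\g}\dif\nu=\int_Xr^{1-n}\langle\nabla r,\nabla f\rangle\dif\vol.$$

Call $x$ \emph{$L$-flat} if $\int_{\hat B(x,L)}\E\dif\vol\le1/L$. For $z\in Z$ we have $B(z,\rho(z))\subset\hat B(z,2)$. So, for large $L$, an $L$-flat point is at distance at least $L-2$ from $Z$.

\begin{lemma}\label{limit}
Let $x_j$ be $L_j$-flat, with $L_j\to\infty$. Rescale $\g$ so that $b$ is shifted by an integer and $b(x_j)\in[0,1)$. A subsequence of $(X,\hat d,\nu,b,x_j)$ converges in the pointed measured Gromov--Hausdorff sense to $(M,\hat\g,\nu,b,x)$, where $M$ is a manifold and $\g=e^{2b}\hat\g$ is smooth and flat. There is a measure $\mu\ge0$ on $M$ such that
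$$J(f_j)\to\int_Mf\dif\mu$$
whenever the $f_j$ are uniformly Lipschitz, are supported within bounded distance of $x_j$, and converge to $f$. If $\mu=0$, then $(M,\hat\g)=\R\times S^{n-1}/\Gamma$, with $b$ as the first coordinate.
\end{lemma}

\begin{proof}
Precompactness follows from the volume bounds. At points $y$ within bounded distance of $x_j$, Lemma \ref{chart} applies with $s=r(y)/3$ and $\eta\to0$. So the limit of $\g$ is locally isometric to $\R^n$. In the charts the distances converge uniformly and the metrics converge in every $L^q$.

Since $Z$ escapes to infinity, every $y\in M$ is the origin of a $\g$-geodesic $\gamma:[0,r(y))\to M$ with $r(\gamma(t))=r(y)-t$. Thus $|\nabla r|=1$ almost everywhere on $M$. In the charts, $\nabla f_j$ and $\nabla r_j$ converge weakly in $L^4$. The norms of $\nabla r_j$ converge too, so $\nabla r_j$ converges strongly. Hence $J(f_j)\to\int f\dif\mu$, with
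$$\mu=-\operatorname{div}(r^{1-n}\nabla r)=r^{-n}\big(n-\tfrac12\operatorname{div}\nabla r^2\big).$$

Develop a neighborhood of $\gamma([0,t])$ into $\R^n$, and let $p$ be the image of $\gamma(t)$. For $y'$ near $y$ we have $r(y')\le r(y)-t+|y'-p|$, with equality at $y$. The square of the right side has Hessian at most $2r(y)\g/t$ at $y$. Letting $t\to r(y)$ shows that $r^2-|y|^2$ is locally concave in flat coordinates. Hence $\mu\ge0$.

If $\mu=0$, this concave function is harmonic, hence affine. As $|\nabla r|=1$, we get $r=|y-p|$ locally. So $\hat\nabla b$ is a parallel unit field for $\hat\g$, and the level sets of $b$ are complete of curvature $1$.
\end{proof}

\subsection{Cells and necks.}

Call a set \emph{linked} if any two of its points are joined by a finite sequence in the set with steps shorter than $1$. For an integer $k$, a \emph{cell of level $k$} is a maximal linked subset $Q$ of $\{|b-k|<1\}$. Put
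$$Q^-=Q\cap\{b<k\},\qquad Q^+=Q\cap\{b>k\},\qquad h_Q=(1-|b-k|)1_Q.$$
The functions $h_Q$ are $1$-Lipschitz and sum to $1$.

The lower volume bound gives a bound $|\Gamma|\le m_0$ in Lemma \ref{limit}. Let $\sigma=\vol S^{n-1}$. Fix $\delta_0>0$ so that the intervals $I_m=[\sigma/m-\delta_0,\sigma/m+\delta_0]$, $1\le m\le m_0$, are disjoint and lie in $(0,\infty)$. A cell $Q$ is a \emph{neck} if it misses $Z$, it has diameter less than $4$, both $Q^\pm$ are linked, and $\nu(Q^\pm)\in I_m$ for a common $m$. For a neck,
\begin{equation}\label{neck}
J(h_Q)=\nu(Q^-)-\nu(Q^+).
\end{equation}
If $\mu=0$ in Lemma \ref{limit}, then for large $j$ the cells containing $x_j$ are necks, and the measures of their halves tend to $\sigma/|\Gamma|$.

If necks $Q,Q'$ of levels $k,k+1$ meet, then $Q^+=Q'^-$, because both sets are linked. A \emph{chain} is a sequence $Q_i,\dots,Q_k$ of necks, indexed by their levels, in which consecutive terms meet. The integer $m$ is constant along a chain.

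We need two more families of functions. The functions
$$\chi_y(x)=\frac{(1-\hat d(x,y))_+}{\int_X(1-\hat d(x,y'))_+\dif\nu(y')}$$
are uniformly Lipschitz, and $\int_X\chi_y\dif\nu(y)=1$. For an integer $l$, put $w_k=\min(1,e^{l-k})$ and
$$\Phi=\sum_Qw_{\mathrm{level}(Q)}h_Q,\qquad\Xi(y)=J(\chi_y\Phi)/\Phi(y).$$
The function $\Phi$ is a nonincreasing piecewise linear function of $b$. Uniformly in $l$, we have $\Phi\asymp\min(1,e^l/r)$, $|\hat\nabla\Phi|\le C\Phi$ and $|\Xi|\le C$.

\begin{lemma}\label{three}
There are $R_0,L_0,\beta>0$, independent of $l$, such that:
\begin{enumerate}
\item If $x$ is $L_0$-flat and $\int_{\hat B(x,R_0)}\Xi_+\dif\nu<\beta$, every cell containing $x$ is a neck.
\end{enumerate}
Given $\delta>0$, the following hold for all large $L$:
\begin{enumerate}\setcounter{enumi}{1}
\item If $x$ is $L$-flat and $f\ge0$ is $1$-Lipschitz and vanishes off $\hat B(x,1)$, then $J(f)\ge-\delta$.
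\item If a chain $Q_i,\dots,Q_k$ consists of $L$-flat points, then $\nu(Q_i^-)\ge\nu(Q_k^+)-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by contradiction from Lemma \ref{limit}. Part (2) follows at once from $\mu\ge0$.

For (1), take counterexamples $x_j$ with $R_0=L_0=1/\beta=j$. For fixed $R$, test with $\Phi(x_j)^{-1}\Phi\int_{\hat B(x_j,R)}\chi_y\dif\nu(y)$. This shows that $\mu$ vanishes on $\hat B(x,R-1)$. So $\mu=0$, a contradiction.

For (3), take counterexamples with $L\to\infty$ and the same $m$. Write $v_p=\nu(Q_p^-)$ and $v_{k+1}=\nu(Q_k^+)$. By \eqref{neck} and Lemma \ref{limit}, $v_p\ge v_{p+1}-o(1)$ uniformly in $p$. Hence $k-i\to\infty$. Pass to a subsequence along which $v_{i+p}$ converges for each $p\ge0$. The limits are nonincreasing in $p$ and tend to some $v\in I_m$.

Now let $p\to\infty$ so slowly that $v_{i+p+p'}\to v$ for every fixed integer $p'$, and take a limit based in $Q_{i+p}$. A path of bounded length from the base point meets only cells of the chain, and $J(h_Q)\to0$ for each of these. So $\mu=0$ and $v=\sigma/m$. Therefore $\lim v_i\ge\sigma/m$. The same argument at the upper end gives $\limsup v_{k+1}\le\sigma/m$, a contradiction.
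\end{proof}

\subsection{Proof of Proposition \ref{volume}.}

Fix $x_0\in X$ and $R\ge1$. To make all integrals finite we use the cocompactly supported function
$$\theta=\theta_0^{2n},\qquad\theta_0=\big(1-d(\cdot,Gx_0)/R\big)_+.$$
Put $\omega=R^{-1}r(\theta_0+r)^{2n-1}$. If $d(x,y)\le Cr(x)$, then
\begin{equation}\label{osc}
|\theta(y)-\theta(x)|+r(x)|\nabla\theta|(y)\le C'\omega(x).
\end{equation}
Distinguishing the cases $\theta_0\ge r^{1/2}$ and $\theta_0<r^{1/2}$, we find
\begin{equation}\label{omega}
\omega\le CR^{-1}(\theta r^{1/2}+r^n).
\end{equation}
Let $J_G$ be defined like $J$, with $\int_{X/G}$ in place of $\int_X$. We shall estimate $J_G(\theta\Phi)$ from both sides.

Let $\delta>0$, to be chosen below, and take $L\ge L_0$ as in Lemma \ref{three}. Write $O(\mathcal R)$ for any quantity bounded by a multiple of
$$\mathcal R=\int_{X/G}\Phi\E\dif\vol+\int_{X/G}\omega\dif\nu,$$
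where the multiple may depend on $L$ but not on $l$ or $R$. The constants $C_1,C_2,C_3$ below are also independent of $\delta$ and $L$.

\emph{Step 1: a decomposition.} Let $\mathcal A$ be the set of points that are not $L$-flat. Let $\mathcal P$ be the set of $x$ with $\int_{\hat B(x,R_0)}\Xi_+\dif\nu\ge\beta$. Let $Y$ be the $R_0$-neighborhood of $\mathcal P$, and $\mathcal N$ the $(R_0+10)$-neighborhood of $\mathcal A\cup\mathcal P$. Put
$$\mathcal G=\int_{Y/G}\theta\Phi\,\Xi_+\dif\nu,\qquad\mathcal B=\int_{\mathcal N/G}\theta\Phi\dif\nu.$$
Every point within $R_0+10$ of $\mathcal A$ has $\E$-mass at least $1/L$ within distance $L+R_0+10$. By \eqref{MT}, the integral of $\Phi\dif\nu$ over the quotient of this set is $O(\mathcal R)$. Every point within $R_0+10$ of $\mathcal P$ has $\Xi_+$-mass at least $\beta$ in the part of $Y$ within distance $2R_0+10$. So \eqref{MT} and \eqref{osc} give
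\begin{equation}\label{gain}
\mathcal B\le C_1\mathcal G+O(\mathcal R).
\end{equation}

Call a cell \emph{inner} if its distance from $\mathcal A\cup\mathcal P$ exceeds $R_0+1$. By Lemma \ref{three}(1), every cell not contained in $\mathcal A\cup\mathcal P$ is a neck. So inner cells are necks, and all other cells lie within $R_0+5$ of $\mathcal A\cup\mathcal P$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the sum of the terms belonging to inner cells.

\emph{Step 2: the cells that are not inner.} By \eqref{MT} and \eqref{osc},
$$J_G(\theta\Phi_2)=\int_{X/G}\theta(y)J(\chi_y\Phi_2)\dif\nu(y)+O(\mathcal R).$$
The factor $J(\chi_y\Phi_2)$ equals $\Phi\Xi$ on $Y$ and vanishes off $\mathcal N$. It is at least $-C\Phi$ everywhere, and by Lemma \ref{three}(2) at least $-C\delta\Phi$ off $\mathcal A$. Therefore
\begin{equation}\label{outer}
J_G(\theta\Phi_2)\ge\mathcal G-C_2\delta\mathcal B-O(\mathcal R).
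\end{equation}

\emph{Step 3: the inner cells.} These form disjoint maximal chains. The $\g$-diameter of a neck of level $p$ is at most $Ce^p$, and $r\le3$. So a chain is $\g$-bounded, $r$ is bounded below on it, and it is finite.

Let $Q_i,\dots,Q_k$ be a maximal chain, with union $\mathcal C$. The cell of level $i-1$ containing $Q_i^-$ is not inner, so $Q_i\subset\mathcal N$. Choose $x_{\mathcal C}\in Q_i$. Then $d(x,x_{\mathcal C})\le Cr(x)$ on $\mathcal C$. By \eqref{neck} and \eqref{osc},
$$J(\theta\Phi_11_{\mathcal C})\ge\theta(x_{\mathcal C})\sum_{p=i}^kw_p(v_p-v_{p+1})-C\int_{\mathcal C}\omega\dif\nu,$$
where $v_p$ is as in the proof of Lemma \ref{three}. The weights $w_p$ are nonincreasing. By Lemma \ref{three}(3) and summation by parts, the sum is at least $-\delta w_i$. Since $\nu(Q_i)$ is bounded below,
$$J(\theta\Phi_11_{\mathcal C})\ge-C_3\delta\int_{\mathcal C\cap\mathcal N}\theta\Phi\dif\nu-C\int_{\mathcal C}\omega\dif\nu.$$
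The group permutes the maximal chains. By \eqref{MT}, replacing an invariant function by its average over each such chain does not change its integral over $X/G$. Hence
\begin{equation}\label{inner}
J_G(\theta\Phi_1)\ge-C_3\delta\mathcal B-O(\mathcal R).
\end{equation}

\emph{Step 4: conclusion.} Choose $\delta=1/(C_1(C_2+C_3))$. Then \eqref{gain}, \eqref{outer} and \eqref{inner} give $J_G(\theta\Phi)\ge-O(\mathcal R)$.

On the other hand, $\Phi$ is nonincreasing in $b$, with slope $-(1-e^{-1})$ on the layer $X_l=\{l\le b<l+1\}$. Also $|\hat\nabla b|=1$ off $Z$, and $Z\subset\mathcal A$. Thus
$$J_G(\theta\Phi)\le-(1-e^{-1})\int_{X_l/G}\theta\dif\nu+O(\mathcal R).$$
Let $N_R=\sup_l\int_{X_l/G}\theta\dif\nu$, which is finite. Summing over layers gives $\int_{X/G}\theta r^{1/2}\dif\nu\le CN_R$. With \eqref{omega} we obtain
$$\int_{X_l/G}\theta\dif\nu\le C\int_{X/G}\min(1,e^l/r)\,\E\dif\vol+\frac CR(N_R+E).$$
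So $N_R\le CE$ for large $R$, and the last term disappears as $R\to\infty$. This proves
$$\vol_GX_l\le Ce^{nl}\int_{X/G}\min(1,e^l/\rho)\,\E.$$
Since $\{\rho<s\}\subset\{r<3s\}$, summing over $l\le\log3s$ proves the proposition.\qed

\section{Local index formula.}\label{local}

\subsection{Almost parallel vector fields.}

\begin{lemma}\label{frame}
Let $s\le\rho(x)$ and $\eta=(\int_{B(x,s)}\E)^{2/n}$. Rescale to $s=1$, and put $B'=B(x,a_1/8)$. There are smooth vector fields $\xi_1,\dots,\xi_n$ near $\overline{B'}$ with
$$|\xi_i|\le1,\qquad\|\nabla\xi_i\|_{L^n(B')}\le C\eta,\qquad\vol\{y\in B':|\det\xi|<1/2\}\le C\eta^{n^2/4}.$$
\end{lemma}

\begin{proof}
Identify $U$ with a Euclidean ball by Lemma \ref{chart}. In the first part of the proof, form indices are measured with the Euclidean metric and the bundle $TX$ with $\g$. Let $f\le K^2|\Rm|$ be the resulting norm of the curvature. Fix $p$ with $2/n<1/p<1/n+1/3$. For large $q$, H\"older's inequality gives $\|f\|_{L^p(\mathrm dy)}\le C\eta$.

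Let $P_{zy}$ be parallel transport along the straight segment from $z$ to $y$. For $o\in U$ and an orthonormal basis $(e_i)$ at $o$, put
$$\xi_i^0(y)=\frac1{|U|}\int_UP_{zy}P_{oz}e_i\dif z.$$
Then $|\xi_i^0|\le1$. The formula for the connection in a radial gauge gives
$$|\nabla\xi_i^0|(y)\le C\int_U\int_0^1|y-z|f(z+t(y-z))\dif t\dif z\le C\int_U\frac{f(z)}{|y-z|^{n-1}}\dif z.$$
So $\|\nabla\xi_i^0\|_{L^3(\mathrm dy)}\le C\eta$ by \cite[Lemma 7.12]{GT}.

Next, $|P_{zy}P_{oz}-P_{oy}|$ is bounded by the integral of $f$ over the triangle $ozy$. The average of this integral over $(o,z,y)\in U^3$ is at most $C\|f\|_{L^1}$. We may therefore choose $o$ so that the Gram matrix of $\xi^0$ is within $C\eta$ of the identity in $L^1(\mathrm dy)$. By the Poincar\'e inequality the same holds in $L^3(\mathrm dy)$.

We now return to the metric $\g$. By H\"older's inequality and the bound on $K$, both $\nabla\xi^0$ and the error in the Gram matrix are $O(\eta)$ in $L^2(U,\g)$. Solve $\nabla^*\nabla\xi_i=0$ in $U$ with $\xi_i=\xi_i^0$ on $\partial U$. The maximum principle gives $|\xi_i|\le1$. Let $w$ be the norm of the matrix $(\langle\xi_i,\xi_j\rangle-\delta_{ij})$. Minimality of the energy and \eqref{S0} give
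$$\|\nabla\xi_i\|_2+\|w\|_2\le C\eta.$$

The $TX$-valued $1$-form $\alpha=\nabla\xi_i$ satisfies $\mathrm d_\nabla^*\alpha=0$ and $\mathrm d_\nabla\alpha=\Rm\xi_i$. Hence
$$\nabla^*\nabla\alpha=\mathrm d_\nabla^*(\Rm\xi_i)+\Rm*\,\alpha.$$
Let $\zeta$ be a uniformly Lipschitz cutoff that equals $1$ on $B(x,a_1/4)$ and is supported in $B(x,a_1/2)$. Put $\psi=\zeta^{n(n-2)/4}$ and pair the equation with $\psi^2|\alpha|^{n-4}\alpha$. This yields
$$\int\psi^2|\alpha|^{n-4}|\nabla\alpha|^2\le C\int\psi^2\big(|\Rm|^2|\alpha|^{n-4}+|\Rm||\alpha|^{n-2}\big)+C\int|\nabla\psi|^2|\alpha|^{n-2}.$$
Let $m=\|\zeta^{n/2}\alpha\|_n$. Applying \eqref{S0} to $\psi|\alpha|^{(n-2)/2}$ and using H\"older's inequality, we get
$$m^{n-2}\le C\big(\eta^2m^{n-4}+\eta m^{n-2}+m^{n-2-4/n}\|\alpha\|_2^{4/n}\big).$$
As $\varepsilon$ is small, $m\le C\eta$.

Finally, $\nabla w$ is now $O(\eta)$ in $L^n(B(x,a_1/4))$. Suppose $w$ is $O(\eta)$ in $L^p$ on a concentric ball contained in this one, with $p\ge2$. Put $2k=\min(p,2+p(n-2)/n)$ and apply \eqref{S0} to a cutoff times $w^k$. It follows that $w$ is $O(\eta)$ in $L^{2kn/(n-2)}$ on a smaller ball. Finitely many steps give $\|w\|_{L^{n^2/4}(B')}\le C\eta$. Chebyshev's inequality gives the last assertion.
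\end{proof}

\subsection{Cancellation in the supertrace.}

\begin{proposition}\label{cancel}
Put $\ell=24/a_1$. If $\varphi$ is admissible and $\ell s\le\rho(x)$, then
$$\int_{B(x,s)}|\str k_{\varphi,s}|\le C\|\varphi\|\int_{B(x,\ell s)}\E.$$
\end{proposition}

\begin{proof}
Let $\eta^{n/2}$ be the integral on the right. Rescale to $s=1$, and put $\Omega=B(x,3)$ and $H=H_\Omega$. Lemma \ref{frame}, applied to $B(x,\ell)$, gives fields $\xi_i$ on $\Omega$. On $B(x,1)$ we may replace $k_{\varphi,1}$ by the diagonal kernel $k$ of $\varphi(\sqrt H)$.

By \eqref{S0} and the smallness of $\varepsilon$, we have $\langle Hu,u\rangle\ge\frac12\|\nabla u\|^2$. So $R=(1+H)^{-1}$ is uniformly bounded from $H^{-1}$ to $H_0^1$. By Proposition \ref{CLR}, $H$ has at most $C(1+\lambda^{n/2})$ eigenvalues below $\lambda$. In particular $R$ is uniformly bounded in the Schatten class $\mathcal S_n$.

Let $\delta_i$ be the graded commutator with the Clifford multiplication $\cl(\xi_i)$. For $I\subset\{1,\dots,n\}$, let $\delta_I$ be the ordered composition of the $\delta_i$, $i\in I$. Then
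$$\delta_i\nabla=-\cl(\nabla\xi_i),\qquad\delta_j\delta_i\nabla=2\langle\xi_j,\nabla\xi_i\rangle,\qquad\delta_k\delta_j\delta_i\nabla=0.$$
Similarly, $|\delta_IW|\le C|W|$, and $\delta_IW=0$ for $|I|\ge3$. By \eqref{S0}, multiplication by an $L^n$ function maps $H_0^1$ to $L^2$, and multiplication by an $L^{n/2}$ function maps $H_0^1$ to $H^{-1}$. The Leibniz rule for $H=\nabla^*\nabla+W$ therefore gives
$$\|\delta_IH\|_{H_0^1\to H^{-1}}\le C\eta^{|I|/2}.$$
From $\delta_iR=-R(\delta_iH)R$ and Duhamel's formula we obtain, in the operator norm of $L^2$,
$$\|\delta_IR\|\le C\eta^{|I|/2},\qquad\|\delta_Ie^{i\tau R}\|\le C(1+|\tau|)^{|I|}\eta^{|I|/2}.$$

Write $\varphi(\sqrt H)=R^{2n}h(R)$, where $h\in C_c^\infty(-1,2)$ and $\|h\|_{C^{n+2}}\le C\|\varphi\|$. Fourier inversion gives $\|\delta_Ih(R)\|\le C\|\varphi\|\eta^{|I|/2}$. Now take $I=\{1,\dots,n\}$. In each term of the Leibniz expansion of $\delta_I(R^{2n}h(R))$, at least $n$ factors $R$ are not differentiated. So $\delta_I\varphi(\sqrt H)$ has trace norm at most $C\|\varphi\|\eta^{n/2}$. Its diagonal kernel is $\delta_Ik$, whence
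\begin{equation}\label{comm}
\int_\Omega|\delta_Ik|\le C\|\varphi\|\eta^{n/2}.
\end{equation}

At a point, write $k=\sum_{I'}\cl(e_{I'})k_{I'}$ in an orthonormal basis, with each $k_{I'}$ supercommuting with Clifford multiplication. Each $\delta_i$ acts as $-2$ times contraction with $\xi_i$. Thus $\delta_Ik=\pm2^n\det(\xi)\,k_I$. Only the top coefficient $k_I$ contributes to the supertrace \cite[Chapter 3]{BGV}, so
$$|\det\xi|\,|\str k|\le C|\delta_Ik|.$$
Together with \eqref{comm}, this gives the required bound on the set where $|\det\xi|\ge1/2$.

The complement $\Omega'$ of that set has volume at most $C\eta^{n^2/4}$. Let $(\lambda_j,u_j)$ be the normalized eigenpairs of $H$. By H\"older's inequality and \eqref{S0},
\[
\int_{\Omega'}|k|\le\sum_j|\varphi(\sqrt{\lambda_j})|\int_{\Omega'}|u_j|^2\le C(\vol\Omega')^{2/n}\sum_j\lambda_j|\varphi(\sqrt{\lambda_j})|\le C\|\varphi\|\eta^{n/2}.\qedhere
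\]
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a closed invariant set and $s>0$. On $Y\cap\{\rho\ge3\ell s\}$ we average Proposition \ref{cancel} over the centers $x$ within $\g$-distance $s$ of this set. All balls involved have volume $\asymp s^n$. Two applications of \eqref{MT} bound the integral of $|\str k_{\varphi,s}|$ over the quotient of this set by $C\|\varphi\|\int_{Y_{2\ell s}/G}\E$.

On $\{\rho<3\ell s\}$ we use \eqref{crude} and Proposition \ref{volume}. Altogether, with $C$ now depending on $X$ and $V$,
$$\int_{Y/G}|\str k_{\varphi,s}|\le C\|\varphi\|\Big(\int_{Y_{2\ell s}/G}\E+\int_{X/G}\min(1,s/\rho)\,\E\Big).$$
The bracket is at most $2E$, and it tends to $\int_{Y/G}\E$ as $s\to0$. By \eqref{dyadic} and dominated convergence,
$$\limsup_{t\to0}\int_{Y/G}|\str k_t|\le C\int_{Y/G}\E.$$

Take for $Y$ the complement of a large cocompact open set. The right side is then as small as we like, and so is the integral over $Y/G$ of the absolute value of the index density. Outside $Y$, the convergence in the local index theorem is uniform. Hence $\str k_t$ converges to the index density in $L^1(X/G)$. Corollary \ref{MS} completes the proof.
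\end{proof}

\subsection{$L^2$ Gauss--Bonnet and signature formulas.}

Let $b_k^{(2)}$ be the $G$-dimension of the space of $L^2$ harmonic $k$-forms on $X$.

\begin{corollary}\label{GB}
Suppose $\vol_GX<\infty$ and one of the following holds:
\begin{enumerate}
\item \eqref{S} holds and $\int_{X/G}|\Rm|^{n/2}<\infty$;
\item $n=4$, the Ricci curvature is bounded, and $\inf_x\vol B(x,1)>0$.
\end{enumerate}
Then all $b_k^{(2)}$ are finite, and $\sum(-1)^kb_k^{(2)}$ is the integral of the Euler form over $X/G$. If $X$ has an invariant orientation and $4$ divides $n$, the $L^2$-signature is the integral of the Hirzebruch $L$-form over $X/G$.
\end{corollary}

\begin{proof}
For the bundle of forms, $|F|\le C|\Rm|$, so (1) is a case of Theorem \ref{main}. In case (2), the lower Ricci and volume bounds imply \eqref{S} \cite[Chapter 3]{He}. By Cheeger and Naber \cite{CN}, they imply together with the upper Ricci bound that $\sup_x\int_{B(x,1)}|\Rm|^2<\infty$. Then \eqref{MT} gives $\int_{X/G}|\Rm|^2\le C\vol_GX$.
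\end{proof}

\subsection{Sharpness of the hypotheses.}

\begin{proposition}\label{sharp}
In each even dimension $n\ge4$ there are examples of the following kinds.
\begin{enumerate}
\item \eqref{S} holds, $\vol_GX<\infty$, and $\Rm,F\in L^p(X/G)$ for every $p<n/2$, but $\dim_G\Ker D=\infty$.
\item \eqref{E} holds and the curvatures are bounded, but \eqref{formula} fails.
\item \eqref{S} holds and the curvatures have compact support, but \eqref{formula} fails.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G$ be a torsion-free nonuniform lattice of isometries of $\mathbb H^n$. In $\mathbb H^n/G$ choose a locally finite family of disjoint embedded balls of radii $\sigma_k\le2^{-k}$. Replace the inner half of the $k$th ball by a fixed punctured $S^{n/2}\times S^{n/2}$, scaled by $\sigma_k$. Glue so that the metrics, rescaled to unit size, form a precompact family in $C^\infty$. Let $X$ be the corresponding $G$-covering, and let $D=\mathrm d+\mathrm d^*$. The $k$th handle contributes $O(\sigma_k^{n-2p})$ to $\int_{X/G}|\Rm|^p$, which is summable.

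To check \eqref{S}, extend a function from the outer annuli into the original hyperbolic balls. This can be done with a uniform bound for the Dirichlet integral, so the Sobolev inequality of $\mathbb H^n$ controls the function outside the handles. The scale invariant Poincar\'e--Sobolev inequality on each handle with its annulus controls the rest.

Each handle supports closed $(n/2)$-forms $\alpha_k,\alpha_k'$ with $\int\alpha_k\wedge\alpha_k'=1$. Harmonic projection does not change the pairing of a closed $L^2$ form with the translates of the $\alpha_k'$. So it is injective on the closed span of the translates of $\alpha_1,\dots,\alpha_N$. Hence $b_{n/2}^{(2)}\ge N$ for every $N$.

In the other two examples $G$ is trivial. The index is then an integer if it is defined, so it suffices that the integral is not an integer.

(2) Let $X$ be a product of $n/2$ noncompact hyperbolic surfaces of finite area. On each factor take a trivial line bundle with a connection whose first Chern form has compact support and integral $1/2$. Twist the spin Dirac operator by their tensor product. The integral in \eqref{formula} is $\pm2^{-n/2}$.

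(3) Let $X$ be the total space of $\mathcal O(-2)$ over $\mathbb{CP}^{n/2-1}$. Give it a metric that agrees with the flat cone $\R^n/\{\pm1\}$ outside a compact set. It has bounded geometry, so \eqref{S} holds. By the Gauss--Bonnet formula with boundary, the integral of the Euler form is $\chi(X)-1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M.~Anderson and J.~Cheeger. Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded. {\em Geom. Funct. Anal.}, 1:231--252, 1991.

\bibitem{At} M.~Atiyah. Elliptic operators, discrete groups and von Neumann algebras. {\em Ast\'erisque}, 32--33:43--72, 1976.

\bibitem{BBC} W.~Ballmann, J.~Br\"uning, and G.~Carron. Index theorems on manifolds with straight ends. arXiv:1011.2290.

\bibitem{Be} M.-T. Benameur. The relative $L^2$ index theorem for Galois coverings. {\em Ann. K-Theory}, 6:503--541, 2021.

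\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Group-invariant percolation on graphs. {\em Geom. Funct. Anal.}, 9:29--66, 1999.

\bibitem{BGV} N.~Berline, E.~Getzler, and M.~Vergne. {\em Heat kernels and Dirac operators}. Springer, 2004.

\bibitem{CG1} J.~Cheeger and M.~Gromov. On the characteristic numbers of complete manifolds of bounded curvature and finite volume. In {\em Differential geometry and complex analysis}, pages 115--154. Springer, 1985.

\bibitem{CG2} J.~Cheeger and M.~Gromov. Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds. {\em J. Differential Geom.}, 21:1--34, 1985.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. {\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem{CN} J.~Cheeger and A.~Naber. Regularity of Einstein manifolds and the codimension 4 conjecture. {\em Ann. of Math.}, 182:1093--1165, 2015.

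\bibitem{CM} A.~Connes and H.~Moscovici. The $L^2$-index theorem for homogeneous spaces of Lie groups. {\em Ann. of Math.}, 115:291--330, 1982.

\bibitem{Da} E.~B. Davies. {\em Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem{Fr} R.~L. Frank. Cwikel's theorem and the CLR inequality. {\em J. Spectr. Theory}, 4:1--21, 2014.

\bibitem{Ge} E.~Getzler. A short proof of the local Atiyah--Singer index theorem. {\em Topology}, 25:111--117, 1986.

\bibitem{GT} D.~Gilbarg and N.~Trudinger. {\em Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{He} E.~Hebey. {\em Nonlinear analysis on manifolds: Sobolev spaces and inequalities}. Courant Lecture Notes 5, 1999.

\bibitem{HWW} P.~Hochs, B.-L. Wang, and H.~Wang. An equivariant Atiyah--Patodi--Singer index theorem for proper actions I: the index formula. arXiv:1904.11146.

\bibitem{HP} S.~Huang and Z.~Peng. Volume upper bounds under a Sobolev inequality and small curvature concentration. arXiv:2612.45231.

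\bibitem{LL} M.-C. Lee and T.-K. Lee. Local mollification of metrics with small curvature concentration. arXiv:2510.12673.

\bibitem{PPT} M.~Pflaum, H.~Posthuma, and X.~Tang. The transverse index theorem for proper cocompact actions of Lie groupoids. {\em J. Differential Geom.}, 99:443--472, 2015.

\bibitem{Ru} M.~Rumin. Spectral density and Sobolev inequalities for pure and mixed states. {\em Geom. Funct. Anal.}, 20:817--844, 2010.

\bibitem{ST} M.~Simon and P.~Topping. Local control on the geometry in 3D Ricci flow. {\em J. Differential Geom.}, 122:467--518, 2022.

\bibitem{St} M.~Stern. $L^2$-index theorems on locally symmetric spaces. {\em Invent. Math.}, 96:231--282, 1989.

\bibitem{Uh} K.~Uhlenbeck. Connections with $L^p$ bounds on curvature. {\em Comm. Math. Phys.}, 83:31--42, 1982.

\bibitem{Va} B.~Vaillant. Index theory for coverings. arXiv:0806.4043.

\bibitem{W} H.~Wang. $L^2$-index formula for proper cocompact group actions. arXiv:1106.4542.

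\end{thebibliography}

\end{document}
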